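\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Diagonalization for small treewidth]{A short proof that symmetric matrices of small treewidth can be diagonalized efficiently}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a symmetric matrix of order $n$ over a field, given with a tree decomposition $\T$ of width $k$ of its underlying graph. F\"urer, Hoppen and Trevisan showed that a diagonal matrix congruent to $M$ can be found in time $O(k|\T|+k^2n)$. We give a short, self-contained proof. The algorithm is a single loop over the vertices. Rows that offer no pivot are postponed, and they are row reduced only when more than $2(k+1)$ of them meet the current column. More than half of these rows then vanish, which pays for the reduction. In characteristic two, the proof covers every matrix that has a diagonal form.
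\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Two symmetric matrices $M$ and $N$ over a field $\F$ are \emph{congruent} if $N=PMP^T$ for a nonsingular matrix $P$. To \emph{diagonalize} $M$ is to compute a diagonal matrix $D$ congruent to it. We write $M\cong N$ when $P$ can be chosen with $\det P=\pm1$, as will always be the case below. A diagonal matrix $D\cong M$ displays the rank and the determinant of $M$ and, over the reals, its inertia. Diagonalizing a real matrix $M-cI$ therefore counts the eigenvalues of $M$ on each side of $c$.

The \emph{underlying graph} of a symmetric matrix $M=(m_{ij})$ of order $n$ has vertex set $[n]=\{1,\dots,n\}$, and its edges are the pairs of distinct indices $i,j$ with $m_{ij}\ne0$. If this graph has treewidth $k$, its vertices can be eliminated in an order in which each has at most $k$ neighbors at its turn. Gaussian elimination in that order takes $O(k^2n)$ operations as long as no pivot is zero; see Rose, Tarjan and Lueker~\cite{RTL} and Radhakrishnan, Hunt and Stearns~\cite{RHS}. The difficulty lies in the zero pivots.

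Fomin et al.~\cite{FLSPW} overcame it for row echelon form with $O(k^3n)$ operations. F\"urer, Hoppen and Trevisan~\cite{FHT} reached $O(k^2n)$ for diagonalization, and later for row echelon form~\cite{FHT2}. Solomonik~\cite{Sol} computes an implicit $LDL^T$ factorization in time $O(k^{\omega-1}n)$, where $\omega>2$ is an exponent for matrix multiplication. With fast multiplication this is better than the bound considered here. His method combines dense $LDL^T$ and rank-revealing $LU$ factorizations with a null-space method for saddle-point systems.

Our purpose is to prove the main theorem of~\cite{FHT} by means of a simpler algorithm. Matrices are given by their nonzero entries, and operations on field elements and indices have unit cost. We write $|\T|$ for the number of nodes of $\T$, and we assume $k\ge1$, since otherwise $M$ is already diagonal.

\begin{theorem}\label{thm:main}
Let $M$ be a symmetric matrix of order $n$ over a field $\F$, and let $\T$ be a tree decomposition of width $k$ of its underlying graph. If $\F$ has characteristic two, assume that $M$ is zero or has a nonzero diagonal entry. Then algorithm \texttt{LazyDiagonal} of Section~\ref{sec:algorithm} computes a diagonal matrix $D\cong M$ in time $O(k|\T|+k^2n)$.
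\end{theorem}

The condition in characteristic two is not stated in the 2021 version of~\cite{FHT}, whose algorithm divides by $2$, but it is necessary. In that characteristic $x^TMx=\sum_i m_{ii}x_i^2$, so having zero diagonal is invariant under congruence. Hence a nonzero matrix with zero diagonal has no diagonal form.

The proof in~\cite{FHT} is a dynamic program with four kinds of steps on a nice tree decomposition. Each branch keeps its postponed rows in a buffer in row echelon form. Merging two buffers may take $k^3$ operations, and the time bound comes from tracking the pivot of each row through a specially prepared decomposition. We work with one matrix, use the tree only to order the vertices, and let the postponed rows be linearly dependent. When $s>2(k+1)$ of them meet the current column, we row reduce them from scratch in time $O(k^2s)$. They occupy at most $k+1$ columns, so more than $s/2$ of them become zero, and this can happen to a row only once. Thus there is no decomposition to rebuild, no branches to merge and no echelon form to maintain. The block factorizations of~\cite{Sol} are not needed either.

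The individual ingredients are known. Postponed rows that form a zero block, and the three alternatives in Step~3 of our algorithm, come from~\cite{FHT}. Pivots of order two and delayed pivots are classical~\cite{BP,DR}. Formula~\eqref{eq:update} and the fact that it preserves a zero block are standard for saddle-point matrices; see~\cite{Sol}. Both~\cite{FHT} and~\cite{Sol} remove dependent rows. Filing rows by their leading column is familiar from sparse $QR$ factorization~\cite{GH}. Waiting until a buffer can be halved is a common amortization device, used for instance in matrix sketching~\cite{Lib}. Our contribution is the observation that this device, applied along an elimination ordering, replaces both the dynamic program and its analysis.

Section~\ref{sec:td} constructs the ordering. Section~\ref{sec:algorithm} presents the algorithm and Section~\ref{sec:example} gives an example. The two parts of Theorem~\ref{thm:main}, correctness and running time, are proved in Sections~\ref{sec:correct} and~\ref{sec:time}.

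\section{Tree decompositions}\label{sec:td}

A \emph{tree decomposition} of a graph $G$ is a tree $\T$ with a \emph{bag} $B_t\subseteq V(G)$ at each node $t$, subject to two conditions. Every vertex and every edge of $G$ is contained in a bag, and the nodes whose bags contain any given vertex form a subtree. The \emph{width} is $k=\max_t|B_t|-1$, and the \emph{treewidth} of $G$ is the least possible width.

Call a set of vertices \emph{local} if it is contained in some bag. A local set has at most $k+1$ elements, and its subsets are local. All we need from $\T$ is the following form of the usual elimination ordering.

\begin{lemma}\label{lem:order}
In time $O(k|\T|+k^2n)$ one can relabel the vertices by $1,\dots,n$ and compute local sets $K_v\subseteq[v]$ for $v\in[n]$, as sorted lists, such that every local set with largest element $v$ is contained in $K_v$.
\end{lemma}

\begin{proof}
Root $\T$ anywhere and visit its nodes in preorder, numbering the vertices as they are first seen. The node $t(v)$ at which $v$ is first seen is the top of the subtree of nodes containing $v$. Put $K_v=B_{t(v)}\cap[v]$. The traversal takes time $O(k|\T|)$, and each $K_v$ is extracted and sorted in time $O(k^2)$.

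Suppose that $w\le v$ both lie in a bag $B_b$. Then $t(w)$ and $t(v)$ lie on the path from the root to $b$, and $t(w)$ is visited no later than $t(v)$. So $t(v)$ lies on the path from $t(w)$ to $b$, all of whose bags contain $w$. Hence $w\in K_v$.
\end{proof}

Relabeling is a congruence by a permutation matrix, so we use these labels from now on.

\section{The Algorithm}\label{sec:algorithm}

The algorithm modifies a symmetric matrix $A=(a_{ij})$, initially $M$, whose rows and columns keep their labels when others are deleted. It uses two textbook operations.

\medskip\noindent\textbf{Reducing.} To \emph{reduce} a set of rows is to run Gaussian elimination on them, adding multiples of one to another until the nonzero ones are linearly independent. Each row operation is followed by the same column operation.

\medskip\noindent\textbf{Pivoting.} Let $X$ be a set of indices whose principal submatrix $E$ is nonsingular. Listing $X$ first, we have
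\begin{equation}\label{eq:schur}
A=\begin{pmatrix}E&C^T\\ C&R\end{pmatrix}\cong
\begin{pmatrix}E&0\\0&R-CE^{-1}C^T\end{pmatrix},
\qquad\text{using }P=\begin{pmatrix}I&0\\-CE^{-1}&I\end{pmatrix}.
\end{equation}
To \emph{pivot on $X$} is to save the block $E$ and replace $A$ by $R-CE^{-1}C^T$. We only use blocks of order one and blocks
\[
E(\alpha,\beta)=\begin{pmatrix}\alpha&\beta\\ \beta&0\end{pmatrix},\qquad\beta\ne0.
\]
For the latter, if $p$ and $r$ are the first and second columns of $C$, then
\begin{equation}\label{eq:update}
CE^{-1}C^T=\frac1\beta\,(pr^T+rp^T)-\frac{\alpha}{\beta^2}\,rr^T.
\end{equation}

The algorithm appears in Figure~\ref{fig:alg}. Its last line takes constant time per block and is spelled out in Section~\ref{sec:correct}.

\begin{figure}[ht]
\begin{tabbing}
\quad\=\qquad\=\qquad\=\qquad\=\kill
\>\texttt{LazyDiagonal}$(M,\T)$\\
\>relabel the vertices as in Lemma~\ref{lem:order} and set $A\leftarrow M$\\
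\>\textbf{for} $v=n,n-1,\dots,1$ \textbf{do}\\
\>\>1.\>let $S$ be the set of indices $u>v$ of $A$ with $a_{uv}\ne0$\\
\>\>2.\>\textbf{if} $|S|>2(k+1)$ \textbf{then} reduce the rows in $S$ and recompute $S$\\
\>\>3.\>\textbf{if} $S\neq\emptyset$ \textbf{then} pivot on $\{v,u\}$ for an arbitrary $u\in S$\\
\>\>\>\textbf{else if} $a_{vv}\ne0$ \textbf{then} pivot on $\{v\}$\\
\>\>\>\textbf{else} do nothing\\
\>diagonalize the saved blocks, and append a zero for each index left in $A$
\end{tabbing}
\caption{Algorithm \texttt{LazyDiagonal}.}\label{fig:alg}
\end{figure}

We call the iteration for $v$ \emph{round $v$}. When it starts, the indices of $A$ are the \emph{active} indices $1,\dots,v$ together with some larger ones, which we call \emph{waiting}. After round $1$, every remaining index is waiting. The \emph{support} of a row is the set of columns in which it is nonzero. The following invariant is proved in Section~\ref{sec:correct}.

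\begin{lemma}\label{lem:inv}
Every round can be carried out, and the following hold before and after each round.
\begin{itemize}
\item[(a)] If $i$ and $j$ are waiting, possibly with $i=j$, then $a_{ij}=0$.
\item[(b)] The support of every waiting row is local.
\item[(c)] If $i$ and $j$ are active and $a_{ij}\ne0$, then $\{i,j\}$ is local.
\end{itemize}
Moreover, round $v$ alters an entry only if one of its indices is in $K_v$ and the other is in $K_v\cup S$, where $S$ is the set found in Step~1.
\end{lemma}

\section{Example}\label{sec:example}

This example shows why Step~2 is needed. Let $h\ge6$, and take $n=3h-1$ vertices, in increasing order
\[
x_1,\ x_2,y_2,\ x_3,y_3,\ \dots,\ x_h,y_h,\ z_1,\dots,z_h.
\]
Row $y_i$ of the real matrix $M$ has $1$ in column $x_i$ and $-1$ in column $x_{i-1}$. Row $z_j$ has $1$ in column $x_h$. Apart from their transposes, there are no other nonzero entries. The bags $\{x_{i-1},x_i,y_i\}$, followed by the bags $\{x_h,z_j\}$, form a path decomposition of width $2$ that gives this order.

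In the first rounds, $z_h,\dots,z_1$ and $y_h$ become waiting, so round $x_h$ finds $S=\{y_h,z_1,\dots,z_h\}$. Suppose that Step~2 were omitted. Pivoting on $\{x_h,y_h\}$ would move the $1$ in every row $z_j$ to column $x_{h-1}$. Pivoting on $\{x_{h-1},y_{h-1}\}$ would move them all again, and so on, for a total of order $n^2$ operations.

With Step~2, row $y_h$ is subtracted from every row $z_j$, and then row $z_1$ is subtracted from rows $z_2,\dots,z_h$, which vanish. Only $z_1$ travels along the path. Pivoting on $\{x_i,y_i\}$ for $i=h,\dots,2$ and finally on $\{x_1,z_1\}$ saves $h$ copies of $E(0,1)$ and leaves $h-1$ zero rows. Thus $M$ has $h$ positive, $h$ negative and $h-1$ zero eigenvalues.

\section{Correctness of the algorithm}\label{sec:correct}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
Initially no index is waiting, and (c) holds because $\T$ is a tree decomposition. Assume (a)--(c) at the start of round $v$. By (a) and (b), the support of a row in $S$ is a local set with largest element $v$. By (c), so is $\{i,v\}$ whenever $i\le v$ and $a_{vi}\ne0$. Lemma~\ref{lem:order} and the definition of $S$ now give:
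\begin{equation}\label{eq:support}
\text{the rows in $S$ are supported in $K_v$, and row $v$ is supported in $K_v\cup S$.}
\end{equation}

Let the \emph{front} be the set of positions with one index in $K_v$ and the other in $K_v\cup S$. Altering entries in the front preserves (a), because $K_v$ contains no waiting index. It preserves (b), because the only waiting rows affected are those in $S$, and their supports stay inside the local set $K_v$. It preserves (c), because any pair of active indices affected lies in $K_v$. Deleting an index also preserves (a)--(c). We check that the round alters nothing outside the front.

Step~2 adds rows of $S$ to one another, and likewise columns. All of these are supported in $K_v$, so only the front is altered. Afterwards \eqref{eq:support} holds for the recomputed set $S$, which is a subset of the old one. Step~3 has three cases.

\smallskip\noindent\textbf{Case 1: $S\ne\emptyset$.} By (a), the block on $\{v,u\}$ is $E(a_{vv},a_{uv})$, which is nonsingular. By~\eqref{eq:support}, the vectors $r$ and $p$ in~\eqref{eq:update} are supported in $K_v$ and $K_v\cup S$, respectively. Every term of~\eqref{eq:update} has $r$ as a factor, so only the front is altered.

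\smallskip\noindent\textbf{Case 2: $S=\emptyset$ and $a_{vv}\ne0$.} The single column of $C$ in~\eqref{eq:schur} is supported in $K_v$, so only positions in $K_v\times K_v$ are altered.

\smallskip\noindent\textbf{Case 3: $S=\emptyset$ and $a_{vv}=0$.} Nothing is altered, and $v$ becomes waiting. By~\eqref{eq:support}, its row is supported in $K_v\setminus\{v\}$, a local subset of $[v-1]$. So (a) and (b) extend to $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} (Correctness)]
Reducing and pivoting are congruences with $\det P=\pm1$, so at all times $M\cong N$, where $N$ is the direct sum of $A$ and the saved blocks. When the loop ends, $A$ is zero by Lemma~\ref{lem:inv}(a). It remains to diagonalize the blocks $E(\alpha,\beta)$ of $N$.

If $\alpha\ne0$, then~\eqref{eq:schur} gives $E(\alpha,\beta)\cong(\alpha)\oplus(-\beta^2/\alpha)$. We treat these blocks first, and then bring each block $E(0,\beta)$ to this case. If the characteristic is not two, adding the second row and column to the first gives $E(0,\beta)\cong E(2\beta,\beta)$, and we are done.

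Suppose that the characteristic is two and that a block $E(0,\beta)$ is present. Then $M\ne0$, so $M$ has a nonzero diagonal entry. By the invariance noted after Theorem~\ref{thm:main}, so does $N$, which therefore has a block $(c)$ with $c\ne0$. Adding the third row and column to the first and then pivoting on the first index gives
\[
(c)\oplus E(0,\beta)\cong
\begin{pmatrix}c&\beta&0\\ \beta&0&\beta\\0&\beta&0\end{pmatrix}
\cong(c)\oplus E(-\beta^2/c,\beta).
\]
The block $(c)$ survives, so it can be used for every block $E(0,\beta)$ in turn.
\end{proof}

\section{Running time of the algorithm}\label{sec:time}

\begin{proof}[Proof of Theorem~\ref{thm:main} (Running time)]
We store $A$ as lists sorted by column. For an active index $i$, we keep the entries $a_{ij}$ with $j\in K_i$. For a waiting index, we keep the nonzero entries of its row, and we file the row in a bucket labeled by the largest element of its support. Zero rows are not filed. By Lemmas~\ref{lem:order} and~\ref{lem:inv}, each list has length at most $k+1$, and the lists contain all nonzero entries of $A$ up to symmetry. In particular, $M$ has $O(kn)$ nonzero entries, and each is put in place in time $O(k)$.

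In round $v$, the set $S$ of Step~1 is the content of bucket $v$. Let $s_v$ be its size. By~\eqref{eq:support} and Lemma~\ref{lem:inv}, the round can be performed on the submatrix with rows $K_v\cup S$ and columns $K_v$. We copy this submatrix into an array by scanning the list of each of its rows alongside $K_v$ and using symmetry. At the end of the round we write the surviving rows back and file the waiting ones. This costs $O(k)$ per row, or $O(k^2+ks_v)$ in all.

If Step~2 performs a reduction, it is Gaussian elimination on $s_v$ rows and at most $k+1$ columns. This takes time $O(k^2s_v)$ and leaves at most $k+1$ of these rows nonzero. So Step~3 always starts with $|S|\le2(k+1)$, and it updates $O(k^2)$ entries, each in constant time. Round $v$ therefore costs $O(k^2)$ if $s_v\le2(k+1)$, and $O(k^2s_v)$ otherwise.

In a round of the second kind, at least $s_v-(k+1)>s_v/2$ nonzero waiting rows become zero. A zero waiting row never belongs to $S$ again, so it stays zero. As there are only $n$ rows,
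\[
\sum_{v\,:\,s_v>2(k+1)}s_v\le2n.
\]
Hence the loop takes time $O(k^2n)$. Adding the cost of Lemma~\ref{lem:order} and $O(n)$ for the last line of the algorithm gives $O(k|\T|+k^2n)$.
\end{proof}

\end{document}
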